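\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[On Mok's theorem about Stark-Heegner points]{A short proof of Mok's theorem on the rationality of Stark-Heegner points over genus fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

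\begin{abstract}
Bertolini and Darmon proved the rationality of Stark-Heegner points over genus fields for elliptic curves with two primes of multiplicative reduction. Mok removed the need for the second prime by showing that a certain central $L$-value over a real quadratic field is twice a rational square. We give a short proof of this step. The $L$-value is rewritten over a second real quadratic field, where it becomes $|z|^2$ for an element $z$ of $\Q(i)$, and the Fricke involution forces $z$ to be a rational multiple of $1\pm i$. The argument needs no hypothesis on analytic ranks.
\end{abstract}

\maketitle

\section{Introduction}

Fix an elliptic curve $E/\Q$ of conductor $N=Mp$, where $p$ is an odd prime not dividing $M$. Write $f$ for its newform, and $w_M$, $w_p$, $w_N=w_Mw_p$ for the Atkin-Lehner eigenvalues of $f$. Let $K$ be a real quadratic field in which $p$ is inert and every prime factor of $M$ is split.

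Write the discriminant of $K$ as a product $D_1D_2$ of coprime fundamental discriminants, one of which may be $1$, and let $\chi_1,\chi_2$ be the corresponding Dirichlet characters. Over $K$ they restrict to the same genus character $\chi$, which cuts out $H_\chi=\Q(\sqrt{D_1},\sqrt{D_2})$. We fix an embedding of $H_\chi$ in the completion $K_p$. Darmon's construction [D] gives a point $P_\chi\in E(K_p)\otimes\Q$, the $\chi$-weighted sum of the Stark-Heegner points of discriminant $D_1D_2$. His conjectures predict that this local point is global, and Bertolini and Darmon proved the following.

\begin{theorem}[{[BD1, Theorem 4.3]}]\label{thm:BD}
Suppose that $\chi_1(-M)=-w_M$, and that some prime divides $M$ exactly once. Then:
\begin{itemize}
\item[(i)] there are $\mathbf{P}_\chi\in(E(H_\chi)\otimes\Q)^\chi$ and $t\in\Q^\times$ with $P_\chi=t\,\mathbf{P}_\chi$ in $E(K_p)\otimes\Q$;
\item[(ii)] $P_\chi$ has infinite order if and only if $L'(1,E/K,\chi)\neq0$.
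\end{itemize}
\end{theorem}

Our aim is a simpler proof of its extension by Mok.

\begin{theorem}[{[M2, Theorem 1.2]}]\label{thm:main}
Conclusions {\rm(i)} and {\rm(ii)} hold whenever $\chi_1(-M)=-w_M$, with no further condition on $M$.
\end{theorem}

We start where [M2] starts, from the $p$-adic derivative formulas of [BD1] and [M1], which we quote and do not reprove. They show that the logarithm of $P_\chi$ is $\sqrt r$ times the logarithm of a global point, for some $r\in\Q$. The problem is to show that $r$ is a square. Modulo squares, $r$ is twice the algebraic part of a value $L(1,E/F,\delta)$, where $F$ is real quadratic and $\delta$ is a quadratic Hecke character of $F$.

As pointed out in [M2, Remark 3.3], the character $\delta$ is non-trivial on the ideles of $\Q$, which prevents a direct use of Waldspurger's formula. Mok therefore introduces four auxiliary CM fields. He applies two Gross-Zagier formulas and two central value formulas, and compares the Heegner points by the theorems of Kolyvagin and Zhang. What remains is an identity between modular degrees and quaternionic Petersson norms. He proves it using the theorems of Ribet-Takahashi, their extension to totally real fields, and the bad reduction of Shimura curves.

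We replace all of this by one application of Popa's formula. The image of $\Ind_F^\Q\delta$ lies in the dihedral group of order $8$. As a result, this representation is also induced from a quartic \emph{ring class} character $\xi$ of another real quadratic field $F'$. Every prime factor of $N$, including $p$, splits in $F'$. Popa's formula then expresses the normalized $L$-value as $|z|^2$, where $z\in\Q(i)$ is a twisted sum of periods of $f$. The Fricke involution gives $z=\pm i\bar z$, so $|z|^2$ is twice a square.

Popa's formula [P] is already an ingredient of [BD1]. We use its extension to ramified characters, which Longo, Martin and Hu [LMH] derived from [MW]. The other devices also have precedents. That such a dihedral representation is induced from several quadratic fields goes back to Hecke, and a similar change of field is used for $\Q$-curves in [DRZ]. For twists by Dirichlet characters, it is well known that the functional equation confines the algebraic central value to a line; see for instance [KN, \S2]. What we add is the observation that together these facts settle the question left open in [M1].

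Section 2 states the results we quote and reduces Theorem \ref{thm:main} to Theorem \ref{thm:square}, a statement about complex $L$-values. Section 3 passes from $F$ to $F'$, which reduces Theorem \ref{thm:square} to Lemma \ref{lem:key}. That lemma is proved in section 4. As a by-product, Corollary \ref{cor:all} removes the analytic rank one hypothesis from [M2, Theorem 3.2].

\section*{Notations}

The absolute Galois group, ring of integers and discriminant of a number field $F$ are $G_F$, $\cO_F$ and $D_F$. We identify characters of $G_F$ with Hecke characters of finite order. Such a character $\delta$ has conductor $\fc_\delta$, of norm $\cN\fc_\delta$. It has \emph{parity} $w\in\{\pm1\}$ if $\delta_v(-1)=w$ at every real place $v$. A superscript $\chi$ denotes a $\chi$-eigenspace. Complex $L$-functions carry no archimedean factors.

For $\gamma\in\Gamma_0(N)$ put
\[
\Pi(\gamma)=2\pi i\int_{\tau_0}^{\gamma\tau_0}f(\tau)\,d\tau .
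\]
This is a homomorphism, independent of $\tau_0$. We fix the usual real and imaginary periods $\Omega^+$ and $\Omega^-$ of $f$, which are well defined up to $\Q^\times$. They satisfy $\Pi(\gamma)\pm\overline{\Pi(\gamma)}\in\Q\,\Omega^\pm$.

\section{R\'esum\'e of the results of [BD1] and [M1]}

Let $\psi$ be a quadratic or trivial Dirichlet character, of parity $w$, conductor $c_\psi$ prime to $N$, and Gauss sum $\tau(\psi)$. Put
\[
L^{\alg}(1,E,\psi)=\frac{c_\psi\,L(1,E,\psi)}{\tau(\psi)\,\Omega^w}\in\Q .
\]
Let $\cL_\psi(k)$ be the restriction to the line $s=k/2$ of the two-variable $p$-adic $L$-function attached to $\psi$ and the Hida family through $f$. It is analytic near $k=2$. With $a_p=-w_p$, its interpolation property gives
\begin{equation}\label{eq:interp}
\cL_\psi(2)=(1-\psi(p)a_p)\,L^{\alg}(1,E,\psi).
\end{equation}
Let $\log_E:E(K_p)\otimes\Q\to K_p$ be the formal group logarithm, which is injective.

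The first result combines the factorization formula and the derivative formula of Bertolini and Darmon. It holds for every $M$: a second multiplicative prime enters [BD1] only through the appeal to [BD2].

\begin{theorem}[{[BD1, \S3.3 and \S4]}]\label{thm:BD1}
If $\chi_1(-M)=-w_M$, there is a function $\eta$, analytic near $k=2$ and with $\eta(2)=1$, such that
\[
\frac{d^2}{dk^2}\Big(\eta(k)\,\cL_{\chi_1}(k)\,\cL_{\chi_2}(k)\Big)\Big|_{k=2}=2\,(\log_EP_\chi)^2 .
\]
\end{theorem}

Next let $F$ be $\Q$ or a real quadratic field with $D_F$ prime to $N$. For a quadratic character $\delta$ of $F$ unramified above $N$, the root numbers satisfy
\begin{equation}\label{eq:sign}
\varepsilon(E/F,\delta)=\varepsilon(E/F)\,\delta(N\cO_F)\prod_{v\mid\infty}\delta_v(-1),
\qquad \varepsilon(E/\Q)=-w_N .
\end{equation}

\begin{theorem}[{[FH]}]\label{thm:FH}
Prescribe local characters of order at most $2$ at finitely many places of $F$, including all those dividing $N\infty$. If the quadratic characters $\delta$ with these components have $\varepsilon(E/F,\delta)=+1$, then infinitely many of them have $L(1,E/F,\delta)\ne0$.
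\end{theorem}

When $F$ is real quadratic and $\delta$ is a character of parity $w$, we put
\begin{equation}\label{eq:alg}
L^{\alg}(1,E/F,\delta)=\frac{(D_F\,\cN\fc_\delta)^{1/2}\,L(1,E/F,\delta)}{|\Omega^w|^2}.
\end{equation}
For quadratic $\delta$ this agrees with the normalization by Gauss sums in [M1] and [M2], since $\tau(\delta)=w(\cN\fc_\delta)^{1/2}$ and $(\Omega^w)^2=w|\Omega^w|^2$.

Now suppose that $\chi_1$ has parity $w$ and satisfies
\begin{equation}\label{eq:chi1}
\chi_1(-N)=w_N,\qquad \chi_1(p)=a_p .
\end{equation}
Call a quadratic or trivial Dirichlet character $\psi$ a \emph{companion} of $\chi_1$ if it has parity $w$ and conductor prime to $ND_1$, and
\[
\psi(l)=\chi_1(l)\ \text{ for all primes } l\mid M,\qquad \psi(p)=-\chi_1(p),\qquad L(1,E,\psi)\neq0 .
\]
In that case $\chi_1\psi$ cuts out a real quadratic field $F$, in which $p$ is inert and the prime factors of $M$ split.

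\begin{theorem}[{[M1, \S6, pp.~929--931, with Remark 6.6]}]\label{thm:M1}
Assume \eqref{eq:chi1}. Let $\psi$ be a non-trivial companion of $\chi_1$, with associated field $F$. Let $\delta$ be a quadratic character of $F$ of parity $w$, unramified above $N$, such that $L(1,E/F,\delta)\ne0$ and
\begin{equation}\label{eq:delta}
\delta(p\cO_F)=-1,\qquad \delta(\fl)=\chi_1(l)\ \text{ for all primes }\fl\mid l\mid M .
\end{equation}
Then $\cL_{\chi_1}$ vanishes to order at least two at $k=2$, and
\[
\cL_{\chi_1}''(2)=\ell\,(\log_E\mathbf{P})^2
\]
for some $\ell\in\Q^\times$ and $\mathbf{P}\in(E(\Q(\sqrt{D_1}))\otimes\Q)^{\chi_1}$. One has $\mathbf{P}\neq0$ if and only if $L'(1,E,\chi_1)\ne0$, and
\[
\ell\equiv 2\,L^{\alg}(1,E/F,\delta)\,L^{\alg}(1,E,\psi)\pmod{(\Q^\times)^2}.
\]
\end{theorem}

Theorem \ref{thm:square} below, whose proof uses none of the three theorems above, eliminates $\delta$ from this statement. The outcome is [BD2, Theorem 5.4] for arbitrary $M$.

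\begin{corollary}\label{cor:BD2}
Assume \eqref{eq:chi1}. Then $\cL_{\chi_1}$ vanishes to order at least two at $k=2$. For every companion $\psi$ there is a point $\mathbf{P}\in(E(\Q(\sqrt{D_1}))\otimes\Q)^{\chi_1}$, non-zero if and only if $L'(1,E,\chi_1)\ne0$, such that
\[
\cL_{\chi_1}''(2)=L^{\alg}(1,E,\psi)\,(\log_E\mathbf{P})^2 .
\]
\end{corollary}

\begin{proof}
The local conditions on a companion give the root number $-w_N\psi(-N)=+1$. So non-trivial companions exist, by Theorem \ref{thm:FH}. Let $\psi$ be any one of them.

We have $\varepsilon(E/F)=(\chi_1\psi)(-N)=-1$. A character $\delta$ of parity $w$ satisfying \eqref{eq:delta} has $\delta(N\cO_F)=-1$, hence $\varepsilon(E/F,\delta)=+1$. By Theorem \ref{thm:FH} we can thus choose $\delta$ as in Theorem \ref{thm:M1} and also unramified above $2D_F$. Theorem \ref{thm:square}, with $\nu=1$, says that $2L^{\alg}(1,E/F,\delta)$ is a rational square. Hence $\ell/L^{\alg}(1,E,\psi)$ is a non-zero square, which we absorb by rescaling $\mathbf{P}$.

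Finally, suppose that the trivial character $\mathbf 1$ is a companion. Then $\psi$ cuts out a real quadratic field $F'$ in which all prime factors of $N$ split. By Lemma \ref{lem:key} with $\xi=\mathbf 1$, the product
\[
L^{\alg}(1,E,\mathbf 1)\,L^{\alg}(1,E,\psi)=L^{\alg}(1,E/F',\mathbf 1)
\]
is a square. So the assertion for $\mathbf 1$ follows from the one for $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We conclude as in [BD1]. Since $\chi_1(-M)=\chi_2(-M)$ and $\chi_1(p)=-\chi_2(p)$, we may number the characters so that $\chi_1(p)=a_p$. Then \eqref{eq:chi1} holds. In particular $L(1,E,\chi_1)=0$, and
\begin{equation}\label{eq:Lprime}
L'(1,E/K,\chi)=L'(1,E,\chi_1)\,L(1,E,\chi_2).
\end{equation}
The function $\cL_{\chi_1}$ vanishes to order at least two at $k=2$, and \eqref{eq:interp} gives $\cL_{\chi_2}(2)=2L^{\alg}(1,E,\chi_2)$. So Theorem \ref{thm:BD1} reads
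\[
(\log_EP_\chi)^2=\cL_{\chi_1}''(2)\,L^{\alg}(1,E,\chi_2).
\]

If $L(1,E,\chi_2)=0$, then $P_\chi$ and $L'(1,E/K,\chi)$ both vanish, and we take $\mathbf{P}_\chi=0$ and $t=1$. Otherwise $\chi_2$ is a companion of $\chi_1$. Corollary \ref{cor:BD2} and the injectivity of $\log_E$ then give
\[
P_\chi=\pm L^{\alg}(1,E,\chi_2)\,\mathbf{P}.
\]
As $\chi_1$ restricts to $\chi$ on $G_K$, the point $\mathbf{P}$ lies in $(E(H_\chi)\otimes\Q)^\chi$. This proves (i), and (ii) follows from \eqref{eq:Lprime}.
\end{proof}

\section{Special $L$-values of dihedral twists}

From now on $E/\Q$ may have any conductor $N$.

\begin{theorem}\label{thm:square}
Let $F$ be a real quadratic field with $D_F$ prime to $N$. Let $\nu$ be the number of prime factors of $N$ that are inert in $F$, counted with multiplicity. Let $\delta$ be a quadratic character of $F$ of parity $w$, unramified above $N$, such that:
\begin{itemize}
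\item[(a)] $\delta(\fl)=\delta(\bar\fl)$ for each prime $l\mid N$ that splits in $F$ as $\fl\bar\fl$;
\item[(b)] $\delta(l\cO_F)=-1$ for each prime $l\mid N$ that is inert in $F$;
\item[(c)] $\delta$ is unramified above $2D_F$.
\end{itemize}
Then $2^\nu L^{\alg}(1,E/F,\delta)$ is the square of a rational number.
\end{theorem}

We deduce this from the following lemma, which is proved in section 4.

\begin{lemma}\label{lem:key}
Let $F'$ be a real quadratic field in which every prime factor of $N$ splits, and let $\fn$ be an ideal with $\cO_{F'}/\fn\cong\Z/N\Z$. Let $\xi$ be a narrow ring class character of $F'$ with $\xi^4=\mathbf 1$, of parity $w$ and conductor $c\,\cO_{F'}$, where $c$ is an odd positive integer prime to $ND_{F'}$. Then $L^{\alg}(1,E/F',\xi)$ is a rational square if $\xi(\fn)^2=1$, and twice a rational square if $\xi(\fn)^2=-1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:square}]
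Let $\rho=\Ind_{G_F}^{G_\Q}\delta$. In the standard basis, $\rho$ takes values in the group of the eight signed permutation matrices of size two. For $g\in G_F$ the matrix $\rho(g)$ is diagonal, with entries given by $\delta$ and its conjugate over $\Q$. For $g\notin G_F$ it is antidiagonal. The four matrices of determinant $1$ in this group are the powers of
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The other four are reflections. They have order two and exchange the two eigenlines of $J$.

The hypotheses give the following local description of $\rho$, where $I_r$ denotes an inertia group at the prime $r$.
\begin{enumerate}
\item Complex conjugation lies in $G_F$ and maps to the scalar $w$.
\item Let $l\mid N$, so that $\rho$ is unramified at $l$. If $l$ splits in $F$, then $\rho(\Frob_l)=\pm1$ by (a). If $l$ is inert, then $\rho(\Frob_l)^2=-1$ by (b), so $\rho(\Frob_l)=\pm J$.
\item Let $r\mid D_F$. By (c), $\rho$ is trivial on the subgroup $I_r\cap G_F$, of index two in $I_r$. So $\rho(I_r)$ is generated by an antidiagonal matrix of order two, which is a reflection.
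\item Let $r\nmid D_F$ be ramified in $\rho$. Then $r$ is odd by (c), so the ramification is tame and $\rho(I_r)$ is cyclic. This group consists of diagonal matrices, so it is generated by a reflection or by $-1$.
\end{enumerate}

Let $F'$ be the field cut out by $\det\rho$. It is quadratic by (3), since $D_F>1$. It is real by (1), and every prime factor of $N$ splits in it by (2). Define a character $\xi$ of $G_{F'}$ by
\[
\xi(g)=i^n\quad\text{when}\quad\rho(g)=J^n .
\]
Then $G_{F'}$ acts by $\xi$ on one eigenline of $J$, and the elements outside $G_{F'}$ exchange the two eigenlines. Therefore
\begin{equation}\label{eq:ind}
\Ind_{G_F}^{G_\Q}\delta\;\cong\;\Ind_{G_{F'}}^{G_\Q}\xi .
\end{equation}

We check that Lemma \ref{lem:key} applies to $\xi$. The determinant of the right side of \eqref{eq:ind} is the quadratic character of $F'/\Q$ times the restriction of $\xi$ to the ideles of $\Q$. By the definition of $F'$ this restriction is trivial, that is, $\xi$ is a narrow ring class character. Its parity is $w$ by (1). By (3) and (4), it ramifies exactly above the primes $r$ with $\rho(I_r)=\{\pm1\}$. These primes are odd, prime to $N$ and unramified in $F'$. As the ramification is tame, $\fc_\xi=c\,\cO_{F'}$, where $c$ is their product.

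If $\fl$ is a prime of $F'$ above $l\mid N$, then (2) shows that $\xi(\fl)^2$ is $1$ or $-1$ according as $l$ is split or inert in $F$. Hence $\xi(\fn)^2=(-1)^\nu$.

Finally, Artin formalism and the formula for the conductor of an induced representation turn \eqref{eq:ind} into
\[
L(s,E/F,\delta)=L(s,E/F',\xi),\qquad D_F\,\cN\fc_\delta=D_{F'}\,\cN\fc_\xi .
\]
Thus $L^{\alg}(1,E/F,\delta)=L^{\alg}(1,E/F',\xi)$, and Lemma \ref{lem:key} gives the theorem.
\end{proof}

The rest of this section plays no part in the proof of Theorem \ref{thm:main}. The next statement contains [M2, Theorem 3.2], where $\nu$ is odd and the twist of $E/F$ by a genus character is assumed to have analytic rank one.

\begin{corollary}\label{cor:all}
Theorem \ref{thm:square} remains true without condition {\rm(c)}.
\end{corollary}

\begin{proof}
We use Zhang's central value formula ([Z]; see also [CST, Theorem 1.10]). For genus characters, and a $\Q$-valued eigenform on the totally definite quaternion algebra over $F$ of discriminant one, it gives a constant $C\neq0$, depending only on $E$ and $F$, with the following property. Suppose that $\alpha,\alpha'$ are quadratic characters of $F$ whose conductors are prime to each other and to $N$, and that $\alpha\alpha'$ cuts out a CM extension split above $N$. Then
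\[
(\cN\fc_\alpha\,\cN\fc_{\alpha'})^{1/2}\,L(1,E/F,\alpha)\,L(1,E/F,\alpha')
\]
is $C$ times a rational square.

We may assume that $L(1,E/F,\delta)\ne0$, so $\varepsilon(E/F,\delta)=+1$. By \eqref{eq:sign} and Theorem \ref{thm:FH}, there are quadratic characters $\delta_0$ and $\delta_1$ that agree with $\delta$ above $N$ and have non-zero central values. We choose $\delta_0$ of parity $w$ and satisfying (c), and then $\delta_1$ of parity $-w$ and conductor prime to $\fc_\delta\fc_{\delta_0}$. Apply the formula to $(\delta,\delta_1)$ and to $(\delta_0,\delta_1)$, and divide. This shows that $L^{\alg}(1,E/F,\delta)/L^{\alg}(1,E/F,\delta_0)$ is a rational square, and Theorem \ref{thm:square} applies to $\delta_0$.
\end{proof}

\section{Completion of the proof}

We keep the notation of Lemma \ref{lem:key}, and begin by stating Popa's formula. Let $\cO\subset F'$ be the order of conductor $c$. Its discriminant $\Delta=c^2D_{F'}$ is prime to $N$, and $\xi$ is a primitive character of its narrow class group $\Pic^+(\cO)$.

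We identify $\Pic^+(\cO)$ with the group of proper equivalence classes of primitive forms $[A,B,C]=Ax^2+Bxy+Cy^2$ of discriminant $\Delta$, and write $\cl$ for the class of a form. The group law is given by Dirichlet composition:
\begin{equation}\label{eq:comp}
\cl[a,B,a'm]\cdot\cl[a',B,am]=\cl[aa',B,m]\quad\text{if }\gcd(a,a',B)=1 .
\end{equation}
Two classes will be needed.
\begin{itemize}
\item The forms $[-1,B,*]$ lie in the class $\fs$ of principal ideals with a generator of negative norm. Its Artin symbol is complex conjugation, so $\xi(\fs)=w$.
\item Write $\fn\cap\cO=\Z N+\Z\frac{-\beta+\sqrt\Delta}{2}$, where $\beta^2\equiv\Delta\pmod{4N}$. The forms $[N,B,*]$ with $B\equiv\beta\pmod{2N}$ lie in the class of this ideal, which we again call $\fn$.
\end{itemize}

Let $\cF$ be the set of primitive forms $[A,B,C]$ of discriminant $\Delta$ with $N\mid A$ and $B\equiv\beta\pmod{2N}$. For these forms $B$ is prime to $N$. By [GKZ, Proposition on p.~505], the map
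\[
\cl:\cF/\Gamma_0(N)\longrightarrow\Pic^+(\cO)
\]
is a bijection. Let $(t,u)$ be the least solution of $t^2-\Delta u^2=4$ in positive integers. For $Q=[A,B,C]\in\cF$ put
\[
\gamma_Q=\begin{pmatrix}(t-Bu)/2&-Cu\\ Au&(t+Bu)/2\end{pmatrix}\in\Gamma_0(N),\qquad \Pi(Q)=\Pi(\gamma_Q).
\]
The period $\Pi(Q)$ depends only on the $\Gamma_0(N)$-class of $Q$. Set
\[
S=\sum_{Q\in\cF/\Gamma_0(N)}\xi(\cl Q)\,\Pi(Q).
\]

\begin{theorem}[{[P, Theorem 6.3.1]; [LMH, \S3]}]\label{thm:Popa}
Suppose that all prime factors of $N$ split in $F'$, that $c$ is odd and prime to $ND_{F'}$, and that $\xi$ is a primitive character of $\Pic^+(\cO)$. Then
\[
L(1,E/F',\xi)=\Delta^{-1/2}\,|S|^2 .
\]
\end{theorem}

This is the weight two case of the formula in [LMH, \S3], where it is deduced from [MW] independently of [M2]. The sum there runs over oriented optimal embeddings, which correspond to the forms in $\cF$ by [LMH, \S3.1]. The choice of a base embedding changes $S$ only by a root of unity, and replacing $\xi$ by $\xi^{-1}$ does not change the $L$-function.

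\begin{proof}[Proof of Lemma \ref{lem:key}]
Put $z=S/|\Omega^w|$. By \eqref{eq:alg} and Theorem \ref{thm:Popa},
\[
L^{\alg}(1,E/F',\xi)=|z|^2 .
\]
We locate $z$ by means of two standard involutions of $\cF$. They send $Q=[A,B,C]$ to
\[
Q^*=[-A,B,-C]\qquad\text{and}\qquad Q'=[NC,B,A/N].
\]
Apply \eqref{eq:comp} with $(a,a',m)=(-1,A,-C)$ and with $(a,a',m)=(N,C,A/N)$. Since $\cl[C,B,A]=(\cl Q)^{-1}$, we obtain
\begin{equation}\label{eq:classes}
\cl Q^*=\fs\cdot\cl Q,\qquad \cl Q'=\fn\cdot(\cl Q)^{-1}.
\end{equation}
In particular both involutions permute $\cF/\Gamma_0(N)$.

To see their effect on periods, let $R=\left(\begin{smallmatrix}-1&0\\0&1\end{smallmatrix}\right)$ and $W=\left(\begin{smallmatrix}0&-1\\N&0\end{smallmatrix}\right)$. Multiplying matrices, one finds
\[
\gamma_{Q^*}=R\,\gamma_Q\,R^{-1},\qquad \gamma_{(Q')^*}=W\gamma_Q^{-1}W^{-1}.
\]
The Fourier coefficients of $f$ are real, so $f(-\bar\tau)=\overline{f(\tau)}$ and $\Pi(R\gamma R^{-1})=\overline{\Pi(\gamma)}$. Also $f|W=w_Nf$, so $\Pi(W\gamma W^{-1})=w_N\Pi(\gamma)$. It follows that
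\begin{equation}\label{eq:periods}
\Pi(Q^*)=\overline{\Pi(Q)},\qquad \Pi(Q')=-w_N\,\overline{\Pi(Q)} .
\end{equation}

Reindex the sum $S$ by $Q\mapsto Q^*$, and add the result to $S$. By \eqref{eq:classes} and \eqref{eq:periods},
\[
2S=\sum_Q\xi(\cl Q)\,\big(\Pi(Q)+w\,\overline{\Pi(Q)}\big)\in\Q(i)\,\Omega^w ,
\]
because $\xi^4=\mathbf 1$. Hence $z=x+iy$ with $x,y\in\Q$. Reindexing by $Q\mapsto Q'$ instead gives $S=-w_N\,\xi(\fn)\,\overline S$, that is,
\[
z=-w_N\,\xi(\fn)\,\bar z .
\]
If $\xi(\fn)=\pm1$, then $x=0$ or $y=0$, and $|z|^2$ is a square. If $\xi(\fn)=\pm i$, then $y=\pm x$ and $|z|^2=2x^2$.
\end{proof}

This establishes Theorem \ref{thm:square}, and with it Theorem \ref{thm:main}.

\end{document}
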